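# Self-normalized moderate and large deviations for the maximum of sums without moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X,X_1,X_2,\ldots$ be i.i.d., with partial sums $S_k$ and $V_n^2=\sum_{i\le n}X_i^2$, and let $x_n\to\infty$. We prove that $P(\max_{k\le n}S_k\ge xV_n)/(1-\Phi(x))\to2$ uniformly on $[0,x_n]$ if and only if $X$ is centered and attracted to the normal law, and $S_n/V_n$ obeys Cramér's approximation on the same range. We then determine what replaces the factor 2 outside this regime. In stable domains of attraction, the ratio of the tails of the maximum and the sum has an explicit limit when $x\to\infty$ and $x=o(\sqrt n)$. For $x=a\sqrt n$ and arbitrary $X$, we find the exponential rate and a necessary and sufficient condition for the ratio to stay bounded. Under that condition we obtain exact asymptotics for all laws that are not purely atomic.

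## 1. Introduction and main results

For independent random variables $X_1,X_2,\ldots$, write $S_0=0$ and
$$S_n=\sum_{i=1}^nX_i,\qquad V_n^2=\sum_{i=1}^nX_i^2,\qquad M_n=\max_{0\le k\le n}S_k .$$
Unless stated otherwise, the $X_i$ are copies of one variable $X$. The events $\{S_n\ge xV_n\}$ and $\{M_n\ge xV_n\}$ always include the requirement $V_n>0$.

Division by $V_n$ removes most moment conditions from the deviation theory of $S_n$. Shao [14] found the exponential rate of $P(S_n\ge a\sqrt nV_n)$ for arbitrary $X$, as well as logarithmic moderate deviations in stable domains of attraction. Jing, Shao and Zhou [11] gave saddlepoint approximations without moments. For centered $X$ with a third moment, Shao [15] proved that
$$\frac{P(S_n\ge xV_n)}{1-\Phi(x)}\to1\tag{1.1}$$
uniformly in $0\le x\le o(n^{1/6})$. Jing, Shao and Wang [10] obtained (1.1) for independent centered summands and $0\le x\le o(d_{n,r})$. Here $0<r\le1$, $B_n^2=\sum_{i\le n} EX_i^2$, and $d_{n,r}=B_n/(\sum_{i\le n} E|X_i|^{2+r})^{1/(2+r)}\to\infty$.

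The corresponding statement for the maximum is
$$\frac{P(M_n\ge xV_n)}{1-\Phi(x)}\to2.\tag{1.2}$$
Hu, Shao and Wang [8] proved it for $x=o(n^{1/6})$ under a fourth moment. Liu, Shao and Wang [13] needed only a third moment. Their main theorem gives (1.2) for independent summands and $x\le\min\{B_n,o(d_{n,r})\}$, under an additional condition on the moments of the last summands. Most recently, Liu, Shao, Shi and Xu [12] settled the conjecture stated in [13]: for centered $X$ with $E|X|^p<\infty$, $2<p\le3$, the error in (1.2) is $O((1+x)^pn^{1-p/2})$ up to order $x=n^{(p-2)/(2p)}$.

These results on $M_n$ require more than two moments and stop at order $n^{1/6}$. We ask exactly when (1.2) holds, and what happens when it does not. Both questions are approached through
$$R_n(x)=\frac{P(M_n\ge xV_n)}{P(S_n\ge xV_n)}.$$

**Theorem 1.** *Let $X$ be arbitrary.*

(i) *Relation (1.2) holds for every fixed $x>0$ if and only if $EX=0$ and $X$ is in the domain of attraction of the normal law.*

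(ii) *For such $X$, $R_n(x)\to2$ uniformly in $0\le x\le o(\sqrt n)$. Moreover, for every sequence $x_n$, (1.2) holds uniformly on $[0,x_n]$ if and only if (1.1) does.*

Part (i) is the analogue for the maximum of the theorem of Giné, Götze and Mason [7]. Its sufficiency half is contained in [6].

For a Lévy process $L$, write $[L]_t$ for its quadratic variation and $L_t^*=\sup_{u\le t}L_u$.

**Theorem 2.** *Suppose that $S_n/b_n\Rightarrow L_1$, where $L$ is strictly $\alpha$-stable, $0<\alpha\le2$, $L_1$ is nondegenerate and $P(L_1>0)>0$. Put $Z=L_1/[L]_1^{1/2}$, and let $\theta$ be the positive root of $Ee^{\theta L_1-[L]_1}=1$. If $x_n\to\infty$ and $x_n=o(\sqrt n)$, then*
$$R_n(x_n)\to\exp\Big\{\alpha\int_0^\infty E\big(1-e^{-\theta uZ^-}\big)e^{-u^2}\frac{du}u\Big\}.\tag{1.3}$$

The limit equals 2 for $\alpha=2$ and equals 1 for positive stable laws. It exceeds 2 when $1<\alpha<2$ and $L$ has no negative jumps.

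We turn to $x=a\sqrt n$. With $(Y,U)=(X,X^2)$, $\beta>0$ and $s\ge0$, define
$$\Lambda(s,c)=\log Ee^{sY-cU},\qquad \xi_\beta=Y-\frac a{2\beta}U-\frac{a\beta}2,$$
$$f_\beta(s)=\log Ee^{s\xi_\beta},\qquad g_\beta(s)=\log Ee^{s(\xi_\beta-Y)},$$
$$J(\beta)=-\inf_{s\ge0}f_\beta(s),\qquad J^*(\beta)=-\inf_{s\ge0}\max\{f_\beta(s),g_\beta(s)\}.$$
The parameter $\beta$ stands for $V_n/\sqrt n$. The function $g_\beta$ accounts for observations after the maximum, which enter $V_n$ but not $M_n$.

Let $J,J^*$ be the infima over $\beta$, and let $\mathcal B,\mathcal B^*$ be the respective sets of minimizers. For $\beta$ in $\mathcal D=\{\beta:E\xi_\beta<0<P(\xi_\beta>0)\}$, the function $f_\beta$ has a unique minimizer $s_\beta>0$. Put $c_\beta=as_\beta/(2\beta)$ and
$$C(\beta)=\exp\Big\{\sum_{k\ge1}\frac{e^{-k\Lambda(s_\beta,c_\beta)}}kE\big[e^{-c_\beta V_k^2}(1-e^{-s_\beta S_k^-})\big]\Big\}\in[1,\infty].\tag{1.4}$$
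Finally, let $I(y,v)=\sup_{s,c\in\mathbb R}\{sy-cv-\Lambda(s,c)\}$. Let $a_X=(EX)^+/(EX^2)^{1/2}$, read as $0$ if $EX^2=\infty$.

**Theorem 3.** *Let $P(X>0)>0$ and $a_X<a<1$. Then $0<J^*\le J<\infty$, $\emptyset\ne\mathcal B^*\subset\mathcal D$, and the following hold.*

(i) *$n^{-1}\log P(M_n\ge a\sqrt nV_n)\to-J^*$ and $n^{-1}\log R_n(a\sqrt n)\to J-J^*$.*

(ii) *The sequence $R_n(a\sqrt n)$ is bounded if*
$$\Lambda(s_\beta,c_\beta)>\Lambda(0,c_\beta)\tag{1.5}$$
*for every $\beta\in\mathcal B^*$. Otherwise it tends to infinity.*

(iii) *In the bounded case, $\mathcal B^*$ is finite. If also the law of $X$ is not purely atomic, then for all small $\rho>0$,*
$$P(M_n\ge a\sqrt nV_n)\sim\sum_{\beta\in\mathcal B^*}\frac{\beta\,C(\beta)}{\pi s_\beta\sqrt{\det\Lambda''(s_\beta,c_\beta)}}\int_{\beta-\rho}^{\beta+\rho}e^{-nI(az,z^2)}dz,\tag{1.6}$$
*and $R_n(a\sqrt n)$ converges to a convex combination of the $C(\beta)$, $\beta\in\mathcal B^*$.*

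The method does not need identical distributions.

**Theorem 4.** *Let the $X_i$ be independent and centered, with finite variances. Let $x_n\ge1$ and $Z_i=x_nX_i/B_n$. If*
$$\max\Big\{\sum_{i=k}^lE\min(Z_i^2,|Z_i|^3):\ 1\le k\le l\le n,\ \sum_{i=k}^{l-1}EZ_i^2\le1\Big\}\to0,\tag{1.7}$$
*then $R_n(x)\to2$ uniformly on $[0,x_n]$.*

Condition (1.7) holds when $x_n=o(d_{n,r})$. By [10], the main theorem of [13] is therefore true without its additional condition and without the restriction $x\le B_n$.

**Remark 1.** The unbounded case of Theorem 3 occurs even for bounded centered variables. Let $X$ take the values $1$, $-1$ and $(0.8-\delta)/\delta$ with probabilities $0.1$, $0.9-\delta$ and $\delta$, and let $a=0.1$. A sample that starts with $\lceil n/10\rceil$ ones and avoids the third value has $M_n\ge a\sqrt nV_n$. Such samples have probability at least $10^{-n/10-1}(1-\delta)^n$.

On the other hand, $S_n\ge a\sqrt nV_n$ requires more than $n/100$ occurrences of the third value, or a nonnegative sum of the other terms. This has probability at most $2^n\delta^{n/100}+(0.6+\delta)^n$. For small $\delta$ and large $n$, therefore, $R_n(a\sqrt n)\ge1.3^n$.

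**Remark 2.** We obtain no convergence rates and do not treat $x/\sqrt n\to1$. For $x=o(\sqrt n)$ and laws outside the stable domains, our results cover only the subsequences to which Proposition 1 below applies.

We linearize $V_n$ as in [14]. Ratios of rare probabilities are then computed by resampling one block of observations. This is in the spirit of the Chung–Erdős ratio limit theorem [4] and of Gibbs conditioning [5]. The constants come from Spitzer's identity [16]. For unnormalized walks with exponential moments, such constants and the change of regime in Theorem 3(ii) are classical; see [2].

Section 2 derives the theorems from two propositions, which are proved in Sections 3 and 4. The letter $K$ denotes finite constants that do not depend on $n$.

## 2. Proofs of theorems

Let $X_1,\ldots,X_n$ be independent, with laws that may depend on $n$. Cut them into $N=N_n\to\infty$ consecutive blocks. Let $Y_j$, $U_j$ and $Y_j^*\ge0$ be the sum, the sum of squares and the largest partial sum of block $j$. Put $\hat V=V_n/\sqrt N$, and suppose that $x/\sqrt N\to a>0$. We consider two cases.

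*Case I.* The assumptions of Theorem 3 hold, the blocks are singletons, and $(Y,U,Y^*)=(X,X^2,X^+)$.

*Case II.* There is a Lévy process $L$ with $[L]_1>0$ a.s. such that $(Y_j,U_j,Y^*_j)\Rightarrow(Y,U,Y^*):=(L_1,[L]_1,L_1^*)$ along every sequence $j=j_n$. Moreover,
$$\sup_{n,j}\sum_{i\in\text{block }j}\big(|E[X_i;|X_i|\le1]|+E(X_i^2\wedge1)\big)<\infty.\tag{2.1}$$
We use the notation of Section 1 for this pair $(Y,U)$, assume that $0<J<\infty$, and replace (1.4) by
$$C(\beta)=\exp\Big\{\int_0^\infty\frac{e^{-t\Lambda(s_\beta,c_\beta)}}tE\big[e^{-c_\beta[L]_t}(1-e^{-s_\beta L_t^-})\big]dt\Big\}.\tag{2.2}$$

Let $h_\beta$ be the maximal span of $\xi_\beta$, with $h_\beta=0$ if $\xi_\beta$ is nonlattice. In Case II, $\xi_\beta$ is infinitely divisible with a Gaussian part or an infinite Lévy measure. It then has no atoms, so $h_\beta=0$.

**Proposition 1.** *In Cases I and II, the following hold.*

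(a) *$0<J^*\le J<\infty$. The sets $\mathcal B$ and $\mathcal B^*$ are nonempty compact subsets of $\mathcal D$, and $\mathcal B$ is finite. For $\beta\in\mathcal D$, $C(\beta)<\infty$ if and only if (1.5) holds, and then $J^*(\beta)=J(\beta)$.*

(b) *$N^{-1}\log P(S_n\ge xV_n)\to-J$ and $N^{-1}\log P(M_n\ge xV_n)\to-J^*$. Conditionally on these events, the distance from $\hat V$ to $\mathcal B$, respectively $\mathcal B^*$, tends to $0$ in probability.*

(c) *For $\beta\in\mathcal B$ and all small $\rho>0$, every limit point of*
$$\frac{P(M_n\ge xV_n,\ |\hat V-\beta|\le\rho)}{P(S_n\ge xV_n,\ |\hat V-\beta|\le\rho)}$$
*lies between $e^{-2s_\beta h_\beta}C(\beta)$ and $e^{2s_\beta h_\beta}C(\beta)$.*

**Proposition 2.** *If the $X_i$ are i.i.d. and $M_n/V_n\Rightarrow|N(0,1)|$, then $EX=0$ and $X$ is in the domain of attraction of the normal law.*

If (1.5) holds on $\mathcal B^*$, then (a) gives $J^*=J$ and $\mathcal B^*=\mathcal B$. Parts (b) and (c) then give
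$$\min_{\mathcal B}e^{-2s_\beta h_\beta}C(\beta)\le\liminf R_n(x)\le\limsup R_n(x)\le\max_{\mathcal B}e^{2s_\beta h_\beta}C(\beta).\tag{2.3}$$

We record three facts for later use. First,
$$a\sqrt NV_n=\frac a{2\beta}V_n^2+\frac{a\beta}2N-\frac{aN}{2\beta}(\hat V-\beta)^2,\tag{2.4}$$
so that
$$T_k:=\sum_{j\le k}Y_j-\frac a{2\beta}V_n^2-\frac{a\beta}2N\le M_n-a\sqrt NV_n.\tag{2.5}$$

Second, for $\beta\in\mathcal D$, let $s^*>0$ minimize $\max(f_\beta,g_\beta)$. Since $g_\beta'<0$, we have $f_\beta(s^*)\ge g_\beta(s^*)$ and $f'_\beta(s^*)\ge0$, with equality in at least one of the two. Hence, for some $\lambda\in(0,1]$,
$$\lambda f_\beta'(s^*)+(1-\lambda)g_\beta'(s^*)=0,\qquad\lambda f_\beta(s^*)+(1-\lambda)g_\beta(s^*)=-J^*(\beta).\tag{2.6}$$

Third, suppose that the row sums of a rowwise i.i.d. array converge in law to $L_1$. Then the characteristics of the array converge to those of $L$, and the partial sum processes of $(X_i,X_i^2)$ converge to $(L,[L])$ in the Skorokhod space. The same holds for a sequence of Lévy processes; see [9, Chapter VII].

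**Proof of Theorem 1.** Necessity in (i) is Proposition 2. Now let $X$ be centered and attracted to the normal law. The self-normalized invariance principle [6] gives (1.1) and (1.2) uniformly on bounded sets. Together with Theorem 2 and a subsequence argument, this proves the first assertion of (ii). In particular, there is $a_0>0$ such that $R_n(x)\le3$ for $x\le a_0\sqrt n$ and large $n$.

It remains to show that either (1.1) or (1.2) on $[0,x_n]$ forces $x_n=o(\sqrt n)$. If not, Proposition 1(b) gives $J=a^2/2$ for all small $a$. Put
$$W_b=bX-b^2X^2/2,\qquad I_b(y)=\sup_{t\ge0}\{ty-\log Ee^{tW_b}\},$$
so that $J(\beta)=I_{a/\beta}(a^2/2)$. Fix a small $a$ and let $b=a/\beta$ with $\beta\in\mathcal B$. Then $I_b(y)\ge y$ near $a^2/2$, with equality at $a^2/2$. The maximizing $t$ equals $I_b'(a^2/2)$, and so is $1$. Therefore
$$Ee^{W_b}=1,\qquad EW_be^{W_b}=a^2/2.$$
Different $a$ thus give different zeros of the analytic function $b\mapsto Ee^{W_b}-1$. It must vanish on all of $(0,\infty)$. But its limit at infinity is $P(X=0)-1<0$, a contradiction. ∎

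**Proof of Theorem 2.** Take $N=\lfloor x_n^2\rfloor$, $a=1$ and $k=\lfloor n/N\rfloor$. Divide the observations by $b_k$, and use blocks of length $k$ or $k+1$. The third fact above gives (2.1) and the convergence required in Case II.

By scaling, $\Lambda(s,c)=c^{\alpha/2}\Psi(s/\sqrt c)$, where $\Psi=\Lambda(\cdot,1)$. The function $\Psi$ is convex, $\Psi(0)<0$ and $\Psi(\infty)=\infty$. So $\theta$ is well defined and $\Psi'(\theta)>0$. At $s=\theta^2/(2\beta)$,
$$g_\beta(s)<f_\beta(s)=-\frac{\theta^2}4,\qquad f'_\beta(s)=\beta\Big\{\Big(\frac\theta{2\beta}\Big)^\alpha\frac{\Psi'(\theta)}\theta-\frac12\Big\}.$$
Hence $J(\beta)$ and $J^*(\beta)$ are at least $\theta^2/4$, with equality only at the single $\beta$ where this derivative vanishes. At that point, $s_\beta=\theta\sqrt{c_\beta}$ and $\Lambda(s_\beta,c_\beta)=0$. By (2.3), $R_n(x_n)\to C(\beta)$. Scaling and the substitution $u=t^{1/\alpha}(c_\beta[L]_1)^{1/2}$ turn (2.2) into (1.3).

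To evaluate the special cases, we use the formula $C(\beta)=\tilde Ee^{s_\beta W}$ of (3.2) below, where $W=-\inf_tL_t$. Suppose that $\alpha>1$ and $L$ has no negative jumps. Let $-\theta'$ be the negative root of $\Psi$. Optional stopping shows that, under the tilted law, $W$ is exponential with rate $(\theta+\theta')\sqrt{c_\beta}$. Thus $C(\beta)=1+\theta/\theta'$. For $\alpha=2$ we have $\theta=\theta'=\sqrt2$. For $\alpha<2$ we have $\theta'<\sqrt2<\theta$, because $e^{y-y^2/2}-1-y$ has the sign of $-y$. ∎

**Proof of Theorem 3.** Part (i) and the boundedness in (ii) follow from Proposition 1 and (2.3).

For the rest of (ii), we first show that
$$P(S_n\ge a\sqrt nV_n)=o(e^{-nJ}).\tag{2.7}$$
Let $z$ be within $\rho$ of $\mathcal B$. By (2.4), on $\{S_n\ge a\sqrt nV_n,\ |\hat V-z|\le n^{-1/2}\}$ the sum of the $n$ copies of $\xi_z$ is at least $-a/(2z)$. Tilt by $e^{s_z\xi_z}$ and apply the Berry–Esseen theorem to unit intervals. This bounds the probability by $Kn^{-1/2}e^{-nJ}$, uniformly in $z$. Summing over $O(\rho\sqrt n)$ values of $z$, using Proposition 1(b) and letting $\rho\to0$ gives (2.7).

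Now let (1.5) fail at some $\beta\in\mathcal B^*$. Then $f_\beta(s^*)=g_\beta(s^*)=-J^*$, since otherwise $s^*=s_\beta$ and (1.5) would hold. So $dP_k=e^{s^*T_k+nJ^*}dP$ is a product probability measure for each $k$.

For $\lambda n-\sqrt n\le k\le\lambda n$, (2.6) shows that $T_k$ has $P_k$-mean $O(\sqrt n)$. Its variance is of order $n$. By the Berry–Esseen theorem, $P_k(0\le T_k\le H)\ge n^{-1/2}$ for a large constant $H$ and large $n$. Let $\eta$ count the $k$ in this range with $T_k\in[0,H]$. Then $E\eta\ge e^{-nJ^*}/K$.

For $k\le l$ in the range and some $\gamma>0$,
$$P(T_k,T_l\in[0,H])\le e^{-nJ^*}P_l(T_l\in[0,H],\ S_l-S_k\le H)\le Kn^{-1/2}e^{-nJ^*-\gamma(l-k)}.$$
The last step applies the Berry–Esseen theorem to the first $k$ summands. It applies Chernoff's bound to $X_{k+1},\ldots,X_l$, whose $P_l$-mean is positive because $f_\beta'(s^*)\ge0$. Thus $E\eta^2\le Ke^{-nJ^*}$. By (2.5),
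$$P(M_n\ge a\sqrt nV_n)\ge(E\eta)^2/E\eta^2\ge e^{-nJ^*}/K.$$
Together with (2.7), this gives $R_n(a\sqrt n)\to\infty$.

In (iii), the characteristic function of $(X,X^2)$ has modulus less than 1 away from the origin. Under this condition, the local large deviation theorem [17, 3] states that, for $\Delta_n\to0$ slowly enough,
$$P\big((S_n,V_n^2)\in(ny,nv)+[0,\Delta_n)^2\big)\sim\frac{\Delta_n^2\,e^{-nI(y,v)}}{2\pi n\sqrt{\det\Lambda''(s,c)}}.$$
Here $(y,v)$ is the mean of $(X,X^2)$ under the tilt $e^{sX-cX^2}$. The convergence is uniform for $(s,c)$ in compact subsets of $\mathbb R\times(0,\infty)$.

For $\beta\in\mathcal B$, the tilt $(s_\beta,c_\beta)$ has mean $(a\beta,\beta^2)$, by (3.1) below. So $\partial_yI(a\beta,\beta^2)=s_\beta$. The function $z\mapsto I(az,z^2)\ge J(z)$ is analytic near $\beta$ and has a strict local minimum $J$ there.

Consider $\{S_n\ge a\sqrt nV_n,\ |\hat V-\beta|\le\rho\}$. By (3.3), the part where $S_n-a\sqrt nV_n>\rho n$ is negligible. On the remainder, sum over squares, integrate out $y$ and put $v=z^2$. Since $\rho$ may be decreased without changing the asymptotics, the probability is asymptotic to the $\beta$-term of (1.6) without the factor $C(\beta)$. Proposition 1(b),(c) now give (1.6). By Laplace's method, each integral is asymptotic to a positive multiple of $n^{-1/(2k)}e^{-nJ}$, for an integer $k=k(\beta)$. Hence $R_n(a\sqrt n)$ converges as stated. ∎

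**Proof of Theorem 4.** Condition (1.7) persists when $x_n$ is replaced by any $y\in[1,x_n]$. Indeed, an index interval allowed for $y$ splits into at most $2(x_n/y)^2$ intervals allowed for $x_n$, and each summand is multiplied by at most $(y/x_n)^2$.

For $y=1$ this is Lindeberg's condition. The invariance principle and $V_n/B_n\to1$ in probability then handle bounded $x$.

If $x\to\infty$, take $N=\lfloor x^2\rfloor$ and $y=\sqrt N$. Cut where the cumulative variance of the $yX_i/B_n$ first reaches $1,2,\ldots,N-1$. Uniformly over the blocks, the variance tends to 1 and Lindeberg's condition holds. This is Case II with $L$ a standard Brownian motion. So $R_n(x)\to2$, as in the proof of Theorem 2. ∎

## 3. Proof of Proposition 1

Note that (2.1) also holds in Case I.

**Lemma 1.**

(i) *$\sup_{n,j}Ee^{sY_j^*-cU_j}<\infty$ for $s\ge0$ and $c>0$.*

(ii) *$\limsup_nN^{-1}\log P(M_n\ge xV_n,\ \hat V\notin[1/z,z])\to-\infty$ as $z\to\infty$.*

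(iii) *$J^*(\beta)\to\infty$ as $\beta\to0$ or $\beta\to\infty$.*

*Proof.* (i) We have $|e^{2sy-2cy^2}-1-2sy1_{|y|\le1}|\le K(y^2\wedge1)$. By (2.1), the product of $\max(1,Ee^{2sX_i-2cX_i^2})$ over a block is bounded. The maximal inequality for positive martingales then gives $P(sY_j^*-cU_j\ge y)\le Ke^{-2y}$.

(ii) Put $\epsilon_H=\limsup_n\max_j\sum_{i\in\text{block }j}P(|X_i|>H)$. Tightness of the $U_j$ gives $\epsilon_H\to0$ as $H\to\infty$. Let $k=\lceil x^2/4\rceil$. The probability that at least $k$ of the $|X_i|$ exceed $H$ is at most $(K\epsilon_H+o(1))^k$.

Otherwise, by the Cauchy–Schwarz inequality, these terms contribute at most $xV_n/2$ to $M_n$. On $\{M_n\ge xV_n,\ \hat V>z\}$, the walk with steps $X_i1_{|X_i|\le H}$ then exceeds $xz\sqrt N/2$. By (2.1), this has probability at most $\exp(K_HN-xz\sqrt N/2)$. Let $z\to\infty$, and then $H\to\infty$.

For small $\hat V$ in Case II, use $P(\hat V\le\epsilon)\le\exp\{N(1+\Lambda(0,\epsilon^{-2})+o(1))\}$ and $\Lambda(0,\infty)=-\infty$.

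In Case I, $M_n\ge xV_n>0$ requires at least $x^2$ positive terms. If $\hat V\le\epsilon^2$, at most $\epsilon^2n$ of them exceed $\epsilon$. For small $\epsilon$, the probability is thus at most $2^nP(0<X\le\epsilon)^{a^2n/2}$.

(iii) Fix $t>0$ and take $s=t/\beta$, $c=at/(2\beta^2)$. Then $sy-cy^2\le t/(2a)$. Dominated convergence gives $\Lambda(s,c)\to0$ as $\beta\to\infty$; in Case II it is applied in the Lévy–Khintchine formula. In Case I it also gives $\limsup_{\beta\to0}\Lambda(s,c)\le0$. Since $\Lambda(0,c)\le0$, in these situations $\liminf J^*(\beta)\ge at/2$ for every $t$. For $\beta\to0$ in Case II, take $s=1$ and use $U>0$. ∎

Let $P_{s,c}$ be the law under which the blocks are independent and block $j$ has density proportional to $e^{sY_j-cU_j}$. By Lemma 1(i), $\log Ee^{sY_j-cU_j}\to\Lambda(s,c)<\infty$ uniformly in $j$. The tilted laws of $(Y_j,U_j)$ also converge uniformly in $j$. So do the moments of $U_j$ and, for $s>0$, those of $Y_j$. A tilde denotes the tilt $(s_\beta,c_\beta)$.

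**Proof of (a).** For every $\beta$ we have $E\xi_\beta<0$. This follows from $a>a_X$ in Case I and from $J>0$ in Case II. So $J^*(\beta)>0$, and $\mathcal D$ is open. In Case I, every positive point of the support of $X$ lies in $\mathcal D$, so $J<\infty$. Both $J(\cdot)$ and $J^*(\cdot)$ are lower semicontinuous. By Lemma 1(iii), $\mathcal B$ and $\mathcal B^*$ are nonempty and compact, and $J^*>0$.

If $\beta\notin\mathcal D$, then $J^*(\beta)=J(\beta)=-\log P(\xi_\beta=0)$. To prove $\mathcal B\cup\mathcal B^*\subset\mathcal D$, it suffices to show that this value exceeds $J$. In Case II it is infinite.

In Case I, suppose that it equals $J$. Let $F$ be the law of $X$, and let $\mathcal Z$ be the set of the two positive roots of $y-ay^2/(2\beta)-a\beta/2$. Then $F(\mathcal Z)=e^{-J}<1$. For a boundedly supported law $Q\ne\delta_0$, put
$$\Gamma(Q)=Q(y)-aQ(y^2)^{1/2}.$$
If $\Gamma(Q)\ge0$, Jensen's inequality at the parameter $Q(y^2)^{1/2}$ shows that $J$ is at most the relative entropy $H(Q|F)$. For $Q$ carried by $\mathcal Z$, we have $\Gamma(Q)=a(Q(y^2)^{1/2}-\beta)^2/(2\beta)$.

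Let $Q_0=F(\cdot|\mathcal Z)$. If $\Gamma(Q_0)>0$, put $Q_0'=Q_0$. Otherwise $Q_0$ charges both roots, and we form $Q_0'$ by moving mass $b\sqrt\epsilon$ from one to the other. Then $\Gamma(Q_0')\ge b^2\epsilon/K$ and $H(Q_0'|F)=J+O(b^2\epsilon)$. Let $Q_1$ be $F$ conditioned on a bounded set of positive mass disjoint from $\mathcal Z$. For $b$ large and then $\epsilon$ small, $Q=(1-\epsilon)Q_0'+\epsilon Q_1$ satisfies $\Gamma(Q)\ge0$ and
$$H(Q|F)=J+\epsilon\log\epsilon+O(\epsilon)<J.$$
This is a contradiction.

By the implicit function theorem, $J(\cdot)$ is analytic on $\mathcal D$. If the compact set $\mathcal B\subset\mathcal D$ were infinite, it would contain a whole component of $\mathcal D$, which is impossible. Stationarity in $s$ and $\beta$ gives
$$\tilde EY=a\beta,\qquad\tilde EU=\beta^2\qquad(\beta\in\mathcal B).\tag{3.1}$$

Now let $\beta\in\mathcal D$, and write $s=s_\beta$, $c=c_\beta$, $\Lambda=\Lambda(s,c)$. In Case I, let $(L_k,[L]_k,L_k^*)$ stand for $(S_k,V_k^2,M_k)$. Under the tilt, $L$ is a random walk or Lévy process. Its mean is positive because $\tilde E\xi_\beta=0$. With $W=-\inf_tL_t$, time reversal gives
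$$C_m:=e^{-m\Lambda}Ee^{sL_m^*-c[L]_m}=\tilde Ee^{s(L_m^*-L_m)}\ \uparrow\ \tilde Ee^{sW}=C(\beta).\tag{3.2}$$
The last equality is Spitzer's identity [16], [1, Chapter VI]. It says that $W$ is infinitely divisible, with no drift and with Lévy measure $\sum_kk^{-1}\tilde P(L_k^-\in\cdot)$, respectively $\int t^{-1}\tilde P(L_t^-\in\cdot)dt$.

Splitting according to the block that contains the maximum gives
$$C(\beta)\le K\sum_{j\ge0}e^{j(\Lambda(0,c)-\Lambda)},$$
which is finite under (1.5). Conversely, if $C(\beta)<\infty$, dominated convergence gives $e^{k(\Lambda(0,c)-\Lambda)}=\tilde Ee^{-sL_k}\to0$, which is (1.5). Finally, (1.5) means that $f_\beta(s)>g_\beta(s)$, so it implies $J^*(\beta)=J(\beta)$. ∎

**Proof of (b).** For $0\le m\le N$, $u\in\mathbb R$ and $w\ge0$, define
$$A_{\beta,\rho}(m,u,w)=\Big\{u+\sum_{j\le N-m}Y_j\ge x\sqrt N\,v,\ \ |v-\beta|\le\rho\Big\},\qquad v=\Big(\frac{w+\sum_{j\le N-m}U_j}N\Big)^{1/2}.$$
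Thus the last $m$ blocks are replaced by the fixed contribution $(u,w)$. Call a sequence of triples *admissible* if $m$, $|u|$ and $w$ are $o(N)$.

Let $s>0$ and $c=as/(2\beta)$. For an event $G$ determined by the first $N-m$ blocks, (2.4) and a change of measure give
$$P(A_{\beta,\rho}(m,u,w)\cap G)\le e^{su-cw-m\Lambda(s,c)+N(f_\beta(s)+c\rho^2+o(1))}P_{s,c}(G),\tag{3.3}$$
uniformly in $m,u,w,G$. Likewise, summing over the block that contains the maximum,
$$P(M_n\ge xV_n,\ |\hat V-\beta|\le\rho)\le e^{N(\max\{f_\beta(s),g_\beta(s)\}+c\rho^2+o(1))}.$$

Cover a compact set $\mathcal K\subset(0,\infty)$ by finitely many small intervals. This bounds the exponential rate of $\{M_n\ge xV_n,\ \hat V\in\mathcal K\}$ by $-\min_{\mathcal K}J^*(\cdot)$. For the sum, also with an admissible triple, the bound is $-\min_{\mathcal K}J(\cdot)$. In view of Lemma 1(ii), only the matching lower bounds remain.

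Take $\beta\in\mathcal B^*$, with $s^*,\lambda$ as in (2.6), and let $k=\lfloor\lambda N\rfloor$ and $s>s^*$. Under the tilt $e^{sT_k}$, the law of large numbers shows that $\hat V$ converges in probability and
$$T_k/N\to\tau:=\lambda f'_\beta(s)+(1-\lambda)g'_\beta(s)>0.$$
Restrict to bounded $\hat V$ and $\tau/2\le T_k/N\le2\tau$. By (2.5),
$$\liminf N^{-1}\log P(M_n\ge xV_n)\ge\lambda f_\beta(s)+(1-\lambda)g_\beta(s)-2s\tau.$$
The right side tends to $-J^*$ as $s\downarrow s^*$.

For $\beta\in\mathcal B$, apply the same argument to the first $N-m$ blocks, with $\lambda=1$ and $s\downarrow s_\beta$. By (3.1), the limit of $v$ is close to $\beta$. So, for admissible triples and small $\rho$,
$$P(A_{\beta,\rho}(m,u,w))=e^{-NJ+o(N)}.\tag{3.4}$$
This completes the proof of (b). ∎

For the rest of the section, fix $\beta\in\mathcal B$. Write $s,c,h,\Lambda$ for $s_\beta,c_\beta,h_\beta,\Lambda(s_\beta,c_\beta)$. Let $\rho<\beta$ be so small that $[\beta-\rho,\beta+\rho]$ contains no other point of $\mathcal B$. Put $p(m,u,w)=P(A_{\beta,\rho}(m,u,w))$.

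For admissible triples, the covering bound and (3.4) give
$$P(A_{\beta,\rho'}(m,u,w))\sim p(m,u,w)\qquad(0<\rho'<\rho).\tag{3.5}$$
Using (3.3) with a small $\rho'$, we deduce that for any $\gamma>0$,
$$\tilde P(G)\le e^{-\gamma N}\quad\text{implies}\quad P(G\mid A_{\beta,\rho}(m,u,w))\to0.\tag{3.6}$$

**Lemma 2.** *If $(m,u,w)$ and $(m,u',w')$ are admissible and $u'-u$, $w'-w$ are bounded, then*
$$\limsup\Big|\log\frac{p(m,u',w')}{p(m,u,w)}-s(u'-u)+c(w'-w)\Big|\le sh.$$

*Proof.* Put $\ell(y,v)=sy-cv$ and $\zeta_j=(Y_j,U_j)$. Passing to a subsequence, assume that $\ell(u'-u,w'-w)\to\ell_\infty$. Let $z_0,z_1$ lie in the support of $(Y,U)$, and put $t=\ell(z_0)-\ell(z_1)$. We claim that
$$\ell_\infty>t\quad\text{implies}\quad\liminf\frac{p(m,u',w')}{p(m,u,w)}\ge e^t.\tag{3.7}$$

Let $D_0,D_1$ be discs of a small radius $\epsilon<\rho$ about $z_0,z_1$, whose boundaries are null for $(Y,U)$. Put $A=A_{\beta,\epsilon}(m,u,w)$ and $A'=A_{\beta,\rho}(m,u',w')$.

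Take a configuration in $A$ with $\zeta_j\in D_0$, $j\le N-m$. Replace $\zeta_j$ by any point of $D_1$, and replace $(u,w)$ by $(u',w')$. Then $v$ changes by $O(1/N)$. Since $c=as/(2\beta)$, the quantity $s(u+\sum Y_j-x\sqrt Nv)$ changes by
$$\ell_\infty-t+O(\epsilon)+o(1)>0.$$
The new configuration therefore lies in $A'$. Conditioning on the other blocks gives
$$\frac{P(A,\ \zeta_j\in D_0)}{P(\zeta_j\in D_0)}\le\frac{P(A',\ \zeta_j\in D_1)}{P(\zeta_j\in D_1)}.\tag{3.8}$$

Let $\pi_i$ and $\tilde\pi_i$ be the masses of $D_i$ under the limit law and its tilt. By Hoeffding's inequality and (3.6), the proportion of $j$ with $\zeta_j\in D_i$ tends to $\tilde\pi_i$, conditionally on either $A$ or $A'$. Summing (3.8) over $j$ yields
$$P(A)\,\tilde\pi_0/\pi_0\le(1+o(1))P(A')\,\tilde\pi_1/\pi_1.$$
Now $\tilde\pi_i/\pi_i=e^{\ell(z_i)-\Lambda+O(\epsilon)}$. Use (3.5) and let $\epsilon\to0$ to obtain (3.7).

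By inserting intermediate values of $u$, we extend (3.7) to every $t$ in the group generated by the numbers $\ell(z_0)-\ell(z_1)$. This group is dense if $h=0$ and equals $sh\mathbb Z$ otherwise. The lower limit is therefore at least $e^{\ell_\infty-sh}$. Interchanging the two triples gives the upper bound. ∎

**Lemma 3.** *Let $\epsilon>0$. For all sufficiently small $\rho$ there is $K$ such that, for large $n$, all $0\le m\le N$ and all $u,w\ge0$,*
$$p(m,u,w)\le Kp(0,0,0)\,e^{su-cw-m\Lambda+\epsilon(m+u+w)}.$$

*Proof.* Choose an integer $k\ge(sh+2)/\epsilon$. Choose $H\ge k$ so that, for large $n$, the sum $(Y',U')$ over any $i\le k$ consecutive blocks satisfies
$$E[e^{sY'-cU'};\ |Y'|<H,\ U'<H]\ge e^{i\Lambda-1}.$$

There is $\delta>0$ with the following property for large $n$. The absolute value in Lemma 2 is at most $sh+1$ whenever $m,|u|,|u'|,w,w'\le\delta N$ and $|u'-u|,|w'-w|\le H$. Otherwise, counterexamples with $\delta\to0$ would form admissible sequences contradicting Lemma 2.

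For $m,u,w\le\delta N$, pass from $(0,0)$ to $(u,w)$ in at most $1+(u+w)/H$ steps. This gives
$$p(m,u,w)\le p(m,0,0)\,e^{su-cw+\epsilon(u+w)+sh+1}.$$
For $i\le k$ and $m+i\le\delta N$, conditioning on $i$ blocks gives
$$p(m,0,0)=Ep(m+i,Y',U')\ge p(m+i,0,0)\,e^{i\Lambda-sh-2}.$$
Iterating, $p(m,0,0)\le p(0,0,0)e^{-m\Lambda+\epsilon m+sh+2}$. This proves the lemma when $\max(m,u,w)\le\delta N$.

By (3.5), that bound persists, with the same $\delta$, when $\rho$ is decreased. Take $c\rho^2<\epsilon\delta$. The case $\max(m,u,w)>\delta N$ then follows from (3.3) and (3.4). ∎

**Proof of (c).** Choose $\epsilon\in(0,c)$. If (1.5) holds, require also that $\gamma:=\Lambda-\Lambda(0,c-\epsilon)-2\epsilon>0$. Take $\rho$ as in Lemma 3.

Fix $m$. Let $Y'$, $U'$ and $Y'^*$ be the sum, the sum of squares and the largest partial sum of the last $m$ blocks together. Let $F_m$ be the event that $|\hat V-\beta|\le\rho$ and the walk is at least $xV_n$ at some time in these blocks. Then
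$$P(F_m)=Ep(m,Y'^*,U'),\qquad p(0,0,0)=Ep(m,Y',U').$$
After division by $p(0,0,0)$, both integrands are at most $K_me^{(s+\epsilon)Y'^*-(c-\epsilon)U'}$. This follows from Lemma 3 and monotonicity in $u$. The bound is uniformly integrable by Lemma 1(i).

The ratio $r_n=p(m,0,0)/p(0,0,0)$ is bounded. Applying Lemma 2 uniformly on compact sets of $(u,w)$ gives
$$\frac{P(F_m)}{p(0,0,0)}=\omega_nr_ne^{m\Lambda}C_m+o(1),\qquad1=\omega_n'r_ne^{m\Lambda}+o(1),$$
with $\omega_n,\omega_n'\in[e^{-sh},e^{sh}]$. The limit points of $P(F_m)/p(0,0,0)$ thus lie in $[e^{-2sh}C_m,e^{2sh}C_m]$. Letting $m\to\infty$ proves the lower bound in (c), by (3.2).

For the upper bound we may assume (1.5). Consider the event that $|\hat V-\beta|\le\rho$ and the walk is at least $xV_n$ somewhere in the $i$th block from the end. By Lemmas 1(i) and 3, its probability is
$$Ep\Big(i,\ Y^*_{N-i+1},\sum_{j>N-i}U_j\Big)\le Kp(0,0,0)e^{-\gamma i},$$
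for large $n$ and all $i\le N$. Sum over $i>m$, add $P(F_m)$ and let $m\to\infty$. ∎

## 4. Proof of Proposition 2

We show that every scaling limit of the walk is a Brownian motion. The behavior of the half-normal law at zero will exclude positive jumps, and its tail will exclude negative jumps.

For large $n$, choose $b_n>0$ with $nE(b_n^2X^2\wedge1)=1$. Let $\mathcal L$ be the set of Lévy processes $L$ such that $b_nS_n\Rightarrow L_1$ along some subsequence. The Gaussian variance $\sigma^2$ and the Lévy measure $\nu$ of such a process satisfy
$$\sigma^2+\int(y^2\wedge1)\,\nu(dy)=1.\tag{4.1}$$

**Lemma 4.** *The sequence $b_nS_n$ is tight, so $\mathcal L$ is compact. Every $L\in\mathcal L$ satisfies*
$$[L]_t>0\ \text{a.s.},\qquad L_t^*/[L]_t^{1/2}\overset d=|N(0,1)|\qquad(t>0).\tag{4.2}$$
*For each $r>0$ there is $\varepsilon_r>0$ with $(\varepsilon_rL_{rt})_{t\ge0}\in\mathcal L$, and $\varepsilon_r\to0$ as $r\to\infty$.*

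*Proof.* We first show that $S_n/V_n$ is tight. The upper tail is controlled by $M_n/V_n$. For the lower tail, let $\mathcal G$ be generated by the unordered sample. Kac's formula for random permutations (see [16]) states that
$$E[M_n|\mathcal G]=\sum_{k\le n}k^{-1}E[S_k^+|\mathcal G].$$
Given $\mathcal G$, $S_k$ has mean $kS_n/n$ and variance at most $kV_n^2/n$. For $\mu>0$ we have $y^+\le\min\{|y+\mu|,(y+\mu)^2/(4\mu)\}$. Hence, on $\{S_n\le-HV_n<0\}$,
$$E[S_k^+|\mathcal G]\le V_n\min\{\sqrt{k/n},\,1/(4H)\}\le V_n(k/n)^{1/4}/(2\sqrt H).$$
So $E[M_n/V_n|\mathcal G]\le2/\sqrt H$ on that event. By Markov's inequality, the event has probability at most $2P(M_n/V_n\le4/\sqrt H)$. Tightness follows.

Put $\gamma_n=nE[b_nX;|b_nX|\le1]$. With probability at least $1/4$, no $|b_nX_i|$ exceeds 1. By the Chebyshev and Markov inequalities, with probability at least $1/8$ we have both $|b_nS_n-\gamma_n|\le4$ and $b_nV_n\le4$. Therefore $\gamma_n$ is bounded.

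Suppose that $nP(|b_nX|>H_n)\ge\delta>0$ along a subsequence, with $H_n\to\infty$. With probability at least $\delta/e$, exactly one $|b_nX_i|$ exceeds 1, and it exceeds $H_n$. The truncated walk and its sum of squares are bounded in probability. So the limit law of $M_n/V_n$ would have an atom at 0 or 1, which is false. Thus $\limsup_nnP(|b_nX|>H)\to0$ as $H\to\infty$, and $b_nS_n$ is tight.

If $P([L]_t=0)>0$, then $L$ is compound Poisson with drift, and $\nu\ne0$ by (4.1). Paths without jumps and the tightness of $S_n/V_n$ force the drift to vanish. Paths with one jump then give an atom at 0 or 1, again a contradiction. So $[L]_t>0$ a.s., and (4.2) follows by continuous mapping.

Finally, if $L$ is the limit along $n_k$, apply convergence of types along $\lfloor rn_k\rfloor$ to obtain $\varepsilon_r$. Relation (4.1) for the rescaled process gives $\varepsilon_r\to0$. ∎

**Lemma 5.** *If $L\in\mathcal L$ has no positive jumps, then it is a standard Brownian motion.*

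*Proof.* For $0<\lambda<1$ and every $t$, (4.2) gives
$$e^{t\Lambda(\lambda,\lambda/2)}=Ee^{\lambda(L_t-[L]_t/2)}\le Ee^{\lambda(L_t^*)^2/(2[L]_t)}=(1-\lambda)^{-1/2}.$$
Letting $t\to\infty$ and then $\lambda\uparrow1$ gives $\Lambda(1,1/2)\le0$. Also $EL_1\ge0$. Otherwise $L^*_\infty<\infty$ while $[L]_t\to\infty$, contrary to (4.2). Now
$$\Lambda(1,1/2)=EL_1+\int_{y<0}(e^{y-y^2/2}-1-y)\,\nu(dy),$$
and the integrand is positive. Hence $\nu=0$ and $EL_1=0$, and $\sigma=1$ by (4.1). ∎

Fix $L\in\mathcal L$, and let $T$ be an independent exponential time with rate $q$. The Wiener–Hopf factorization [1, Chapter VI] states that
$$Ee^{-sL_T^*}=\exp\Big\{-\int_0^\infty\frac{e^{-qt}}tE(1-e^{-sL_t^+})dt\Big\}=\frac{\kappa(q,0)}{\kappa(q,s)},\tag{4.3}$$
where
$$\kappa(q,s)=\kappa(q,0)+ds+\int e^{-qu}(1-e^{-sy})\,\Pi(du,dy).$$
Here $d\ge0$ is the drift of the ascending ladder height, and $\Pi$ is the Lévy measure of the ladder time and height. Put $\mu=d+\int y\,\Pi(du,dy)\le\infty$. If $L$ has positive jumps, then $L^*$ jumps with positive probability, so $\mu>d$. We shall prove that $\mu\le d$.

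Apply (4.3) under the tilt $e^{-c[L]_t}$ and use Frullani's integral. This gives
$$Ee^{-sL_T^*-c[L]_T}=\exp\Big\{-\int_0^\infty\frac{e^{-qt}}tE\big(1-e^{-sL_t^+-c[L]_t}\big)dt\Big\}.$$
The part of the exponent coming from $\{L_t<0\}$ does not involve $s$. So, on a suitable probability space, $[L]_T\ge D_q$, where $D_q\ge0$ is independent of $L_T^*$ and
$$Ee^{-cD_q}=\exp\Big\{-\int_0^\infty\frac{e^{-qt}}tE\big[1-e^{-c[L]_t};L_t<0\big]dt\Big\}.\tag{4.4}$$
A subordinator has $L_t^*\ge[L]_t^{1/2}$, which (4.2) excludes. Hence $P(D_q>0)>0$.

The half-normal density is at most $\sqrt{2/\pi}$. Therefore
$$\sqrt{2/\pi}\ge sEe^{-sL_T^*/[L]_T^{1/2}}\ge E\Big[\frac{s\,\kappa(q,0)}{\kappa(q,s/\sqrt{D_q})};\ D_q>0\Big].$$
Since $\kappa(q,s)/s\to d$ as $s\to\infty$, Fatou's lemma gives $d>0$ and
$$\kappa(q,0)\,E\sqrt{D_q}\le\sqrt{2/\pi}\;d\qquad(q>0).\tag{4.5}$$

Let $r\to\infty$ along a sequence on which $(\varepsilon_rL_{rt})_t$ converges to some $L'\in\mathcal L$. Primes will refer to $L'$. By (4.3), for $s>0$,
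$$\frac{\kappa(1/r,s\varepsilon_r)-\kappa(1/r,0)}{\kappa(1/r,0)}\to\varphi(s):=\frac{\kappa'(1,s)}{\kappa'(1,0)}-1\in(0,\infty).$$
The numerator on the left, divided by $\varepsilon_r$, tends to $s\mu$. Hence
$$\kappa(1/r,0)/\varepsilon_r\to s\mu/\varphi(s).\tag{4.6}$$
Apply Fatou's lemma in (4.4), and then in the identity $\sqrt D=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-cD})c^{-3/2}dc$. This gives $\liminf\varepsilon_rE\sqrt{D_{1/r}}\ge E\sqrt{D_1'}>0$. So (4.5) yields
$$\frac{s\mu}{\varphi(s)}\,E\sqrt{D_1'}\le\sqrt{2/\pi}\;d.\tag{4.7}$$

In particular, $\mu<\infty$. The left side of (4.6) does not depend on $s$, so $\varphi$ is linear. The ladder height of $L'$ therefore has no jumps, and $L'$ has no positive jumps. By Lemma 5, $L'$ is a standard Brownian motion.

It follows that $\varphi(s)=s/\sqrt2$ and $Ee^{-cD_1'}=(1+c)^{-1/2}$, so $E\sqrt{D_1'}=1/\sqrt\pi$. Inequality (4.7) now reads $\mu\le d$. Thus $L$ has no positive jumps, and by Lemma 5 it is a standard Brownian motion.

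Consequently $b_nS_n\Rightarrow N(0,1)$, and $X$ is in the domain of attraction of the normal law. For such $X$ the mean is finite, $b_n(S_n-nEX)\Rightarrow N(0,1)$ and $nb_n\to\infty$. Hence $EX=0$. ∎
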